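\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\sg}[1]{\|#1\|_{\mathrm{seg}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\aco}{aco}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Subspaces of $X_\alpha$ and its Duals]{The Subspace Structure of the Argyros--Motakis Space $X_\alpha$ and its Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros and Motakis constructed an explicitly normed analogue $X_\alpha$ of the predual of the James Tree space, and asked whether $X_\alpha^*$ is complementably $\ell_2$-saturated. We prove that, for every $\e>0$, every infinite-dimensional subspace of $X_\alpha$, $X_\alpha^*$ or $X_\alpha^{**}$ contains a $(1+\e)$-complemented $(1+\e)$-copy of $\ell_2$. Every seminormalized basic sequence in $X_\alpha^*$ has a complemented subsequence equivalent to the $\ell_2$ basis or to a subsequence of the tree basis. A subspace of $X_\alpha^*$ has non-separable dual if and only if it contains a complemented copy of the span of a dyadic subtree, and if and only if it has $X_\alpha^*$ as a quotient. In contrast with the James Tree space, such a subspace need not contain a copy of $X_\alpha^*$.
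\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The James Tree space $JT$ \cite{J} is separable, has non-separable dual, and does not contain $\ell_1$. Its subspaces are by now well understood. Building on work of J. Lindenstrauss and C. Stegall \cite{LS} and of I. Amemiya and T. Ito \cite{AI}, S. A. Argyros, M. Gonz\'alez and P. Motakis \cite{AGM} proved the first two statements below. The third is due to D. Apatsidis, Argyros and V. Kanellopoulos \cite{AAK}.
\begin{enumerate}
\item[(J1)] Every infinite-dimensional subspace of $JT$ contains a copy of $\ell_2$ complemented in $JT$.
\item[(J2)] Every seminormalized basic sequence in $JT$ has a complemented subsequence equivalent to the basis of $\ell_2$ or of the James space.
\item[(J3)] A subspace of $JT$ with non-separable dual contains a complemented copy of $JT$.
\end{enumerate}

Argyros and Motakis \cite{AM} recently introduced a space $X_\alpha$ which resembles the predual of $JT$ and has an explicit norm. The norm is built from very fast growing families of averages on the dyadic tree, a device with roots in \cite{OS,AM16}. They proved that $X_\alpha$ and $X_\alpha^{**}$ are complementably $\ell_2$-saturated, that $X_\alpha^*$ does not contain $\ell_1$, and that $X_\alpha^{**}/X_\alpha=c_0(2^\N)$. They pointed out how much less is known about $X_\alpha^*$ than about $JT$, and asked whether the analogue of (J1) holds for $X_\alpha^*$ \cite[Section 5]{AM}.

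In this paper we answer their question and decide the analogues of (J2) and (J3) as well. The first result holds with constants arbitrarily close to one (Theorem \ref{T:l2}).
\begin{enumerate}
\item Let $Z$ be $X_\alpha$, $X_\alpha^*$ or $X_\alpha^{**}$, and let $\e>0$. Every infinite-dimensional subspace of $Z$ contains a subspace which is $(1+\e)$-isomorphic to $\ell_2$ and $(1+\e)$-complemented in $Z$.
\end{enumerate}
All higher duals contain $\ell_1$, so the list of spaces cannot be extended. We do not address the isometric case $\e=0$.

For sequences we prove the following (Theorems \ref{T:dual} and \ref{T:bidual}). A sequence is called complemented if its closed span is.
\begin{enumerate}
\item[(2)] Every seminormalized basic sequence in $X_\alpha^*$ has a complemented subsequence equivalent to the $\ell_2$ basis or to $(e_n^*)_{n\in M}$, where $M$ is a chain or an antichain.
\item[(3)] Every normalized weakly null sequence in $X_\alpha$ or $X_\alpha^{**}$ has a complemented subsequence equivalent to the $\ell_2$ basis or to $(e_n)_{n\in M}$, where $M$ is an antichain.
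\end{enumerate}
Statement (2) is the analogue of (J2). Statement (3) strengthens the main dichotomy \cite[Theorem 3.19]{AM}, whose second alternative gives a $c_0$ spreading model.

For $S\subset\N$ let $D_S$ be the closed span of $(e_n^*)_{n\in S}$ in $X_\alpha^*$. The analogue of (J3) is false, but two substitutes hold (Theorems \ref{T:nonsep} and \ref{T:nomin}).
\begin{enumerate}
\item[(4)] A subspace $Y$ of $X_\alpha^*$ has non-separable dual if and only if it contains a complemented copy of $D_S$ for some dyadic subtree $S$, and if and only if $X_\alpha^*$ is isomorphic to a quotient of $Y$.
\item[(5)] Every such $Y$, in particular $X_\alpha^*$, contains a complemented subspace with non-separable dual into which $Y$ does not embed.
\end{enumerate}

The obstacle to studying $X_\alpha^*$ is that its norm is not explicit. We control it by two explicit quantities, the $\ell_1$ norm and the largest sum over a segment. This rests on Lemma \ref{L:step}, which says that a vector on which all long averages are small is uniformly close to a step function with few steps. The Ramsey argument in Lemma \ref{L:split} is adapted from J. Hagler \cite{H} and from \cite{AI}. The use of sparse subsets of a basis to obtain non-embeddings, as in (5), follows I. Gasparis and D. H. Leung \cite{GL}.

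All spaces are real and all subspaces are closed. For Rosenthal's $\ell_1$ theorem, gliding hump arguments and the principle of small perturbations we refer to \cite{AK}.

\section{The Norm and the Segment Norm}
In this section we recall the definition of $X_\alpha$ and the results of \cite{AM} that we use. We then show that, up to a constant, the averages in the norm can be replaced by arbitrary functionals with bounded $\ell_1$ norm and small sums on segments.

\subsection{The dyadic tree and the space $X_\alpha$}
We identify the dyadic tree with $(\N,\preceq)$, in any way such that $n\preceq m$ implies $n\le m$. A \emph{segment} is a finite, possibly empty, order-convex chain. It is \emph{initial} if it is empty or contains the root. A segment meets an interval of $\N$ in a segment. The set $\Gamma$ of branches is compact and metrizable in the pointwise topology. The node of height $l$ on $\s\in\Gamma$ is denoted by $\s[l]$; note that $\s[l]>l$. A \emph{dyadic subtree} is a subset of $\N$ which is order isomorphic to the whole tree. By $\ran x$ we denote the smallest interval containing $\supp x$.

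An \emph{average} is a functional of one of the forms
\[
\frac1{2k}\sum_{l=1}^k(e^*_{n_l}-e^*_{m_l}),\qquad \frac1k\sum_{l=1}^ke^*_{n_l},
\]
where $n_1\prec m_1\prec\dots\prec n_k\prec m_k$ in the first case and the $n_l$ are pairwise incomparable in the second. The \emph{size} $\#\beta$ of an average $\beta$ is the cardinality of its support. Successive averages $\beta_1,\dots,\beta_d$ are \emph{very fast growing} (vfg) if $\#\beta_i>2^{h_{i-1}}$ for $i\geq2$, where $h_i=\max\supp\beta_i$. Whenever such a family is given, $h_i$ has this meaning and $\alpha_i=\beta_i|_{E_i}$ is the restriction of $\beta_i$ to an arbitrary interval $E_i$.

The norming set $G$ consists of all $\sum_i\lambda_i\alpha_i$ with $\sum_i\lambda_i^2\le1$. The $\beta_i$ are the \emph{generators} of this functional. The space $X=X_\alpha$ is the completion of $c_{00}$ under
\[
\|x\|=\sup_{g\in G}g(x)=\sup\Big(\sum_i\alpha_i(x)^2\Big)^{1/2}.
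\]

\begin{theorem}[{\cite[Sections 3, 5 and 6]{AM}}]\label{T:AM}
\begin{enumerate}
\item The basis $(e_n)$ is normalized, bimonotone and shrinking, and $\|1_s\|\le2$ for every segment $s$.
\item There is $c>0$ such that $\|\sum_{n\in H}e_n^*\|\ge c\,\#H$ whenever $\#H\le\min H$.
\item $X$ does not contain $c_0$, and $X^*$ does not contain $\ell_1$.
\item The quotient map $Q:X^{**}\to X^{**}/X$ is strictly singular. There is an isometry of $X^{**}/X$ onto $c_0(\Gamma)$ taking the vectors $Q1_\s$, $\s\in\Gamma$, to the unit vectors.
\end{enumerate}
\end{theorem}

Here elements of $X^{**}$ are viewed as functions on $\N$, normed by the same formula. We write $f(x)$ for the pairing of $f\in X^*$ and $x\in X^{**}$. By (4), the limit $\delta_\s(x)=\lim_{n\in\s}x(n)$ exists and is the $\s$-th coordinate of $Qx$. The annihilator $X^\perp\subset X^{***}$ consists of the sums $\sum_jc_j\delta_{\s_j}$ with $(c_j)\in\ell_1$.

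The set $G$ is symmetric and closed under restriction to intervals. By separation, a functional of norm at most one supported in a finite interval $I$ lies in the closed convex hull of $\{g|_I:g\in G\}$. In particular, a linear map on $c_{00}\subset X^*$ which is bounded on $G$ extends to a bounded operator on $X^*$.

\subsection{Two elementary estimates}
For $f\in X^*$ write $f(n)=f(e_n)$, and $f(s)=f(1_s)$ if $s$ is a segment or a branch. The \emph{segment norm} of $f$ is
\[
\sg f=\sup\{|f(s)|:s\text{ a segment}\}.
\]
We have $\|f\|_\infty\le\sg f\le\min\{2\|f\|,\|f\|_1\}$ and $\|f\|\le\|f\|_1$. Restriction to an interval increases none of these norms. A segment meets an antichain at most once and meets a chain in consecutive elements. Hence
\begin{equation}\label{E:avg}
\|\alpha_i\|_1\le1,\qquad \sg{\alpha_i}\le1/\#\beta_i.
\end{equation}
A \emph{step function with at most $K$ steps} is a linear combination $u$ of the indicators of at most $K$ pairwise disjoint segments. It satisfies $|f(u)|\le K\|u\|_\infty\sg f$.

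The first estimate is a variant of \cite[Lemma 5.5]{AM}.

\begin{lemma}\label{L:dec}
Let $f\in B_{X^*}$ be supported in a finite interval $I\subset(p,\infty)$. Then $f=z+w$, where $z,w$ are supported in $I$ and
\[
\|z\|_1\le1,\qquad\|w\|\le1,\qquad\sg w\le2^{-p}.
\]
Consequently $\|u\|\le2\|u\|_\infty$ for every step function $u$ supported in $(p,\infty)$ with at most $2^p$ steps.
\end{lemma}

\begin{proof}
The functionals with such a decomposition form a compact convex set. So we may assume that $f=\sum_i\lambda_i\alpha_i\in G$, with every $\alpha_i$ non-zero and supported in $I$. Take $z=\lambda_1\alpha_1$. Then $w\in G$, and $\sg w\le\sum_{h>p}2^{-h}$ by \eqref{E:avg}. For the last assertion, $|f(u)|\le|z(u)|+|w(u)|\le2\|u\|_\infty$.
\end{proof}

For $y$ supported in a finite interval $I$ we set
\[
\|y\|_I=\sup\Big(\sum_i\frac{\alpha_i(y)^2}{\theta_i}\Big)^{1/2},\qquad\theta_i=\|\beta_i|_I\|_1.
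\]
The supremum is over the vfg families all of whose members meet $I$, and over all intervals $E_i$.

\begin{lemma}\label{L:upper}
We have $\|y\|^2\le\|y\|_I^2\le\|y\|^2+2\|y\|_\infty^2$. If vectors $y_j$ are supported in disjoint finite intervals $I_j$, then $\|\sum_jy_j\|^2\le\sum_j\|y_j\|_{I_j}^2$.
\end{lemma}

\begin{proof}
Only the first and the last generator can have $\theta_i<1$, and $|\alpha_i(y)|\le\theta_i\|y\|_\infty$. This gives the first assertion. Put $\theta_{ij}=\|\beta_i|_{I_j}\|_1$, so that $\sum_j\theta_{ij}\le1$. By the Cauchy--Schwarz inequality,
\[
\alpha_i\Big(\sum_jy_j\Big)^2\le\sum_{j:\,\theta_{ij}>0}\frac{\alpha_i(y_j)^2}{\theta_{ij}}.
\]
Now sum over $i$.
\end{proof}

A sequence $(x_n)$ has an \emph{upper $\ell_2$ estimate} with constant $C$ if $\|\sum b_nx_n\|\le C\|b\|_2$ for all $b\in c_{00}$. By the lemma, normalized block sequences in $X$ have one with constant $\sqrt3$. By duality, $\|\sum b_nf_n\|\ge\|b\|_2/\sqrt3$ for every normalized block sequence $(f_n)$ in $X^*$.

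\subsection{Step functions and admissible sequences}

\begin{lemma}\label{L:step}
Let $x\in X$, $k\in\N$, $a\ge0$, and let $I$ be a finite interval. Suppose that $|\beta(x)|\le a$ for every average $\beta$ of size at least $k$ supported in $I$. Then there is a step function $u$ supported in $I$, with at most $8k^2$ steps, such that $\|u\|_\infty\le\|x\|_\infty$ and $\|x|_I-u\|_\infty\le a$.
\end{lemma}

\begin{proof}
Let $H=\{n\in I:|x(n)|>a\}$. An antichain in $H$ contains fewer than $k$ nodes at which $x$ has a given sign. So $H$ has fewer than $2k$ maximal nodes. Take the initial segments ending at these nodes, remove from each the preceding ones, and intersect with $I$. This covers $H$ by fewer than $2k$ disjoint segments contained in $I$.

Cut each of them into consecutive pieces $P_1,\dots,P_r$, taking each piece in turn as long as possible subject to the oscillation of $x$ on it being at most $2a$. For $j<r$ there are $n_j\prec m_j$ in $P_j\cup\{\min P_{j+1}\}$ with $|x(n_j)-x(m_j)|>2a$. The pairs with $j$ odd are disjoint and successive. If $r\ge4k$, then $x(n_j)-x(m_j)$ has the same sign for $k$ of these pairs. They define an average $\beta$ of size $2k$ with $|\beta(x)|>a$, which is impossible. Hence $r<4k$.

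On each piece let $u$ be the midpoint of the largest and smallest values of $x$ there, and put $u=0$ elsewhere.
\end{proof}

\begin{definition}
A sequence $(z_i)_{i=1}^d$ in $X^*$ is \textbf{admissible} if there are integers $0=h_0<h_1<\dots<h_d$ such that
\[
\supp z_i\subset[1,h_i],\qquad\|z_i\|_1\le1,\qquad\sg{z_i}\le2^{-h_{i-1}}.
\]
\end{definition}

\begin{proposition}\label{P:adm}
Every admissible sequence has an upper $\ell_2$ estimate with constant $C_0=104$.
\end{proposition}

\begin{proof}
The restrictions $z_i|_{[1,3h_{i-1}]}$ have total $\ell_1$ norm at most $\sum_h3h2^{-h}=6$. Remove them, and delete the indices $i$ for which nothing remains. After relabelling we have an admissible sequence with $h_i>3h_{i-1}$ and $\supp z_i\subset I_i=(h_{i-1},h_i]$.

Fix $x\in B_X$. Put $h_{-1}=0$ and $k_i=2^{h_{i-2}+1}$. Let $a_i$ be the maximum of $|\beta(x)|$ over the averages of size at least $k_i$ supported in $I_i$, or $0$ if there is none. The maximizers with indices of a given parity form a vfg family, so $\sum_ia_i^2\le2$. Lemma \ref{L:step} gives
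\[
|z_i(x)|\le a_i+8k_i^22^{-h_{i-1}}\le a_i+32\cdot2^{-h_{i-2}}.
\]
The last terms sum to at most $96$. Thus $(\sum_iz_i(x)^2)^{1/2}\le\sqrt2+96$, and the result follows.
\end{proof}

\begin{corollary}\label{C:tri}
Let $A:c_{00}\to c_{00}$ be linear and bounded for both $\|\cdot\|_1$ and $\sg\cdot$. If $\supp Af\subset[1,\max\supp f]$ for all $f\neq0$, then $A$ is bounded on $X^*$. In particular, restriction to an antichain, or to a cone $\{n:n\succeq m\}$, is a bounded projection on $X^*$.
\end{corollary}

\begin{proof}
Let $C$ bound the two norms of $A$. For $\sum_i\lambda_i\alpha_i\in G$ the sequence $(A\alpha_i/C)$ is admissible by \eqref{E:avg}. So $A$ is bounded on $G$.
\end{proof}

\section{Almost Isometric Copies of $\ell_2$}
This section shows that normalized sequences in $X^*$ with vanishing segment norm have almost isometrically Hilbertian subsequences. We then find such a sequence in every infinite-dimensional subspace.

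\subsection{Sequences with vanishing segment norm}
For $x\in X$, $k\in\N$ and a finite interval $I$, let $[x]_{k,I}$ be the supremum of $(\sum_i\alpha_i(x)^2)^{1/2}$ over the vfg families whose members are supported in $I$ and have size at least $k$. The empty family is allowed.

\begin{lemma}\label{L:reg}
For $k\in\N$ and $\eta>0$ there are $K,N\in\N$ with the following property. If $x\in B_X$ and $I\subset(N,\infty)$ is a finite interval, then $x|_I=u+y$, where $u$ is a step function supported in $I$ with at most $K$ steps, $\|u\|_\infty\le1$, and
\[
\|y\|_I\le[x]_{k,I}+\eta.
\]
\end{lemma}

\begin{proof}
Let $\delta=\min\{1,\eta/4\}$. Choose in turn positive integers $r,k',K,N$ with
\begin{gather*}
2^{-r}\le\delta^2,\qquad k'\ge\max\{2k,8r/\delta\},\qquad K\ge8k'^2(1+1/\delta),\\
2^{N-r}\ge\max\{k',(K+6r)/\delta\}.
\end{gather*}

\textbf{Step 1: The decomposition.}
For $n\in\N$ let $a(n)$ be the maximum of $|\beta(x)|$ over the averages of size at least $k'$ supported in $I\cap[1,n]$, or $0$ if there is none. This function is non-decreasing with values in $[0,1]$. Cut $I$ into at most $1+1/\delta$ intervals on each of which it varies by at most $\delta$. On each such interval $I'$ apply Lemma \ref{L:step} with $k'$ and $a(\max I')$. We obtain $x|_I=u+y$, with $u$ as required and
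\begin{equation}\label{E:y}
|y(n)|\le\min\{1,a(n)+\delta\}\qquad(n\in I).
\end{equation}

\textbf{Step 2: Trimming an average.}
Suppose that an average $\beta$ starts in $I$ and has $q\ge k'$ nodes in $I$. Put $\theta=q/\#\beta$. Let $\beta'$ be the average of the same kind on its first $2\lfloor q/2\rfloor-2r$ nodes. Then $\beta'$ is supported in $I$, and
\begin{equation}\label{E:trim}
\begin{gathered}
\#\beta'\ge q/2\ge k,\qquad\max\supp\beta'\le\max\supp\beta-2r,\\
\|\theta^{-1}\beta|_I-\beta'\|_1\le6r/q.
\end{gathered}
\end{equation}

\textbf{Step 3: The estimate.}
Let $\beta_1,\dots,\beta_d$ be a vfg family all of whose members meet $I$, and put $t_i=|\alpha_i(y)|/\sqrt{\theta_i}$. We replace it by a family $(\gamma_i)$ which is allowed in $[x]_{k,I}$.

By \eqref{E:y}, $t_1\le a(h_1)+\delta$. If $a(h_1)=0$, discard the index $1$. Otherwise let $\gamma_1$ be the trimmed version of an average attaining $a(h_1)$. Then $t_1\le|\gamma_1(x)|+2\delta$ and $\max\supp\gamma_1\le h_1-2r$.

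Let $i\ge2$, so that $\beta_i$ starts in $I$. If $\theta_i\le2^{-r}$, then $i=d$ and $t_i\le\sqrt{\theta_i}\le\delta$, and we discard $i$. Otherwise $\beta_i$ has $q_i>2^{h_{i-1}-r}\ge k'$ nodes in $I$, and we put $\gamma_i=\beta_i'$. By \eqref{E:avg} and \eqref{E:trim},
\[
t_i\le\theta_i^{-1}|\alpha_i(x|_I-u)|\le\big|\gamma_i|_{E_i}(x)\big|+(K+6r)/q_i.
\]
These error terms sum to at most $(K+6r)2^{r-N}\le\delta$. Moreover,
\[
\#\gamma_i>2^{h_{i-1}-r-1}\ge2^{h_{i-1}-2r}.
\]
Since $\max\supp\gamma_{i-1}\le h_{i-1}-2r$ whenever $\gamma_{i-1}$ is defined, the $\gamma_i$ form a vfg family. The triangle inequality in $\ell_2$ now gives $(\sum_it_i^2)^{1/2}\le[x]_{k,I}+4\delta$.
\end{proof}

\begin{proposition}\label{P:l2}
Let $(f_n)$ be a normalized sequence in $X^*$ with $\sg{f_n}\to0$, and let $\e>0$. Then a subsequence is $(1+\e)$-equivalent to the $\ell_2$ basis and spans a $(1+\e)$-complemented subspace.
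\end{proposition}

\begin{proof}
Since $\|f_n\|_\infty\to0$, an arbitrarily small perturbation of a subsequence is a normalized block sequence. So we may assume that $(f_n)$ is one. Fix $0<\eta<1$ and put $\eta_j=2^{-j}\eta$.

We choose terms $g_j=f_{n_j}$, with ranges $I_j$, recursively. Take $k_1=1$ and $k_j>2^{\max I_{j-1}}$ for $j\geq2$. Let $K_j,N_j$ be given by Lemma \ref{L:reg} for $k_j,\eta_j$. Choose $n_j>n_{j-1}$ with $\min I_j>N_j$ and $K_j\sg{g_j}\le\eta_j$.

For $x\in B_X$ the decomposition $x|_{I_j}=u+y$ gives
\[
|g_j(x)|\le\eta_j+\|y\|\le[x]_{k_j,I_j}+2\eta_j.
\]
The families that define the numbers $[x]_{k_j,I_j}$ concatenate to vfg families, so $\sum_j[x]^2_{k_j,I_j}\le1$. Hence $Ub=\sum_jb_jg_j$ defines an operator $U:\ell_2\to X^*$ with $\|U\|\le1+2\eta$.

Apply the same decomposition to a unit vector norming $g_j$. It gives $y_j$ supported in $I_j$ with $g_j(y_j)\ge1-\eta$ and $\|y_j\|_{I_j}\le1+\eta$. By Lemma \ref{L:upper}, $Rf=(f(y_j)/g_j(y_j))_j$ defines an operator $R:X^*\to\ell_2$ with $\|R\|\le(1+\eta)/(1-\eta)$. Since $RU=\Id$, it remains to take $\eta$ small.
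\end{proof}

In particular, every bounded sequence in $X^*$ with $\sg{f_n}\to0$ has a subsequence with an upper $\ell_2$ estimate. Indeed, if $\liminf\|f_n\|=0$ we can take an absolutely summable one.

\subsection{Weakly null sequences in $X_\alpha^*$}

\begin{definition}
A block sequence $(f_n)$ in $X^*$, with zero terms allowed, is \textbf{split} if $f_n=z_n+w_n$, where $z_n,w_n$ are supported in $\ran f_n$, the sequence $(w_n)$ has an upper $\ell_2$ estimate, and
\[
\sup_n\|z_n\|_1<\infty,\qquad\sup_{s\text{ segment}}\sum_n\big(|z_n(s)|+|w_n(s)|\big)<\infty.
\]
\end{definition}

This property passes to subsequences.

\begin{lemma}\label{L:split}
Every weakly null block sequence in $X^*$ has a split subsequence.
\end{lemma}

\begin{proof}
Assume that $0<\|f_n\|\le1$ and write $f_n=z_n+w_n$ by Lemma \ref{L:dec}. After passing to a subsequence, $\sum_n\sg{w_n}<\infty$ and $(w_n)$ has an upper $\ell_2$ estimate. Also $z_n(\tau)\to0$ for every branch $\tau$.

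We claim that for $\e>0$ every infinite subset of $\N$ has an infinite subset $L$ such that each branch $\tau$ satisfies $|z_n(\tau)|>\e$ for at most one $n\in L$. Otherwise Ramsey's theorem gives an infinite $L$ and, for all $n<m$ in $L$, a branch $\tau_{n,m}$ with $|z_n(\tau_{n,m})|>\e$ and $|z_m(\tau_{n,m})|>\e$.

Fix $m$. Branches with different traces on $[1,\min\supp z_m)$ are disjoint on $\supp z_m$. As $\|z_m\|_1\le1$, the branches $\tau_{n,m}$ have at most $r=\lceil1/\e\rceil$ such traces. So there is $(\tau_j^m)_{j\le r}\in\Gamma^r$ with $\max_j|z_n(\tau^m_j)|>\e$ for all $n<m$ in $L$. A cluster point $(\tau_j)_{j\le r}$, as $m\to\infty$, satisfies $\max_j|z_n(\tau_j)|\ge\e$ for all $n\in L$. This contradiction proves the claim.

Apply the claim successively with $\e=2^{-k}$ and pass to the diagonal subsequence. For each branch $\tau$, at most $k$ of its terms satisfy $|z_n(\tau)|>2^{-k}$. Hence $\sum_n|z_n(\tau)|\le\sum_kk2^{1-k}=4$. If $s\subset\tau$ is a segment, then $z_n(s)\in\{0,z_n(\tau)\}$ for all but at most two $n$. So $\sum_n|z_n(s)|\le6$.
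\end{proof}

\subsection{$\ell_2$-Saturation}

\begin{theorem}\label{T:l2}
Let $Z$ be $X_\alpha$, $X_\alpha^*$ or $X_\alpha^{**}$, and let $\e>0$. Every infinite-dimensional subspace $Y$ of $Z$ contains a subspace which is $(1+\e)$-isomorphic to $\ell_2$ and $(1+\e)$-complemented in $Z$.
\end{theorem}

\begin{proof}
\textbf{Case 1: $Z=X^*$.}
By Rosenthal's theorem $Y$ contains a normalized weakly null sequence $(y_n)$. After passing to a subsequence, $\sum_n\|y_n-f_n\|<\infty$ for a normalized split block sequence $(f_n)$. The sums $y_1+\dots+y_n$ are then bounded in the segment norm, while their norms are at least $\sqrt{n/3}-O(1)$. Normalize them and apply Proposition \ref{P:l2}.

\textbf{Case 2: $Z=X$ or $Z=X^{**}$.}
It suffices to treat $X^{**}$. Since $Q$ is strictly singular, there are normalized $y_n\in Y$ vanishing on $[1,n]$ with $\|Qy_n\|\to0$. By the principle of small perturbations, an automorphism of $X^{**}$ arbitrarily close to $\Id$ carries some block subspace of $X$ into $Y$. So we may assume that $Y$ is a block subspace of $X$.

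As in \cite[Theorem 3.16]{AM}, $Y$ contains a normalized block sequence $(x_n)$ with $\|x_n\|_\infty\to0$, since otherwise it would contain $c_0$. Lemma \ref{L:dec}, applied to norming functionals, gives $w_n\in B_{X^*}$ supported in $\ran x_n$ with $w_n(x_n)\to1$ and $\sg{w_n}\to0$. Fix $0<\eta<1$. By Lemma \ref{L:upper} and Proposition \ref{P:l2} we may assume that $(x_n)$ and $(w_n)$ have upper $\ell_2$ estimates with constant $1+\eta$, and that $w_n(x_n)\geq1-\eta$. The operators
\[
U:\ell_2\to X^{**},\quad Ub=\sum_nb_nx_n,\qquad R:X^{**}\to\ell_2,\quad Rx=\Big(\frac{w_n(x)}{w_n(x_n)}\Big)_n
\]
satisfy $RU=\Id$ and $\|U\|\|R\|\le(1+\eta)^2/(1-\eta)$. Now take $\eta$ small.
\end{proof}

\begin{remark}
The space $X^\perp=\ell_1(\Gamma)$ is complemented in $X^{***}$. Hence every dual of $X$ of order at least three contains $\ell_1$, and so is not $\ell_2$-saturated.
\end{remark}

\section{Operators on $X_\alpha^*$}
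Here we extend Corollary \ref{C:tri} to operators which may move coordinates within long intervals. The resulting criterion supplies the embeddings and projections used in the rest of the paper.

\subsection{Cutting a norming functional}
By a \emph{partition} we mean a sequence of intervals $J_n=(p_{n-1},p_n]$, where $0=p_0<p_1<\cdots$ and $p_n\ge2n$. Given a partition, let $H_n$ be the set of restrictions to $J_n$ of the elements of $G$ all of whose generators have size greater than $2^{p_{n-1}}$. Sizes at least double along a vfg family, so
\begin{equation}\label{E:H}
\|w\|\le1,\qquad\sg w\le2^{1-p_{n-1}}\qquad(w\in H_n).
\end{equation}

\begin{lemma}\label{L:cut}
Every $g\in G$ is a finite sum $\sum_n\mu_nw_n+\sum_{j=1}^d\nu_jz_j$, where $\|\mu\|_2\le1$, $\|\nu\|_2\le1$, $w_n\in H_n$, and, for some $n_1<\dots<n_d$,
\[
\supp z_j\subset[1,p_{n_j}],\qquad\|z_j\|_1\le1,\qquad\sg{z_j}\le2^{-p_{n_{j-2}}}\ \text{ if }j\ge3.
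\]
\end{lemma}

\begin{proof}
Let $g=\sum_i\lambda_i\alpha_i$ and define $n(i)$ by $h_i\in J_{n(i)}$. Put $\alpha_1'=0$ and $\alpha_i'=\alpha_i|_{J_{n(i-1)}}$ for $i\ge2$. The sum of $\lambda_i\alpha_i'$ over the $i\geq 2$ with $n(i-1)=n$ has the form $\mu_nw_n$, where $w_n\in H_n$ and $\mu_n$ is the $\ell_2$ norm of the coefficients involved.

The remainder $\alpha_i-\alpha_i'$ vanishes unless $i=1$ or $n(i)>n(i-1)$. List these indices as $i_1<\dots<i_d$, and put $z_j=\alpha_{i_j}-\alpha'_{i_j}$, $\nu_j=\lambda_{i_j}$ and $n_j=n(i_j)$. For $j\ge3$ we have $h_{i_j-1}\in J_{n_{j-1}}$, so $h_{i_j-1}>p_{n_{j-2}}$. Now use \eqref{E:avg}.
\end{proof}

\subsection{A boundedness criterion}

\begin{proposition}\label{P:op}
Fix a partition. Let $A:c_{00}\to c_{00}$ be linear and, for each $n$, leave invariant the space of functionals supported in $[1,p_n]$. Suppose that for some $C>0$:
\begin{enumerate}
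\item[(a)] $\|Af\|_1\le C\|f\|_1$ for all $f$;
\item[(b)] $\sg{Af}\le C2^{-p_{n-1}}$ whenever $\|f\|_1\le1$ and $\sg f\le2^{-p_n}$;
\item[(c)] $\sum_n\sup_{w\in H_n}\|Aw\|<\infty$.
\end{enumerate}
Then $A$ is bounded on $X^*$.
\end{proposition}

\begin{proof}
Decompose $g\in G$ by Lemma \ref{L:cut}. Condition (c) bounds $\sum_n\mu_nAw_n$. By (b), $\sg{Az_j}\le C2^{-p_{n_{j-3}}}$ for $j\ge4$. So $(Az_j/C)$ is admissible along each residue class of $j$ modulo $3$. Therefore $\|\sum_j\nu_jAz_j\|\le3CC_0$.
\end{proof}

\begin{corollary}\label{C:op}
Fix a partition.
\begin{enumerate}
\item Let $\Lambda_n$ be disjoint sets with $\#\Lambda_n\le2^n$. For $t\in\Lambda_n$ let $s_t\subset J_n$ be a segment and let $z_t$ be supported in $J_n$. Assume that $\sup_t\|z_t\|_1<\infty$ and that no node lies in more than two of the $s_t$. If $Af=\sum_tf(s_t)z_t$ is bounded for the segment norm on $c_{00}$, then it is bounded on $X^*$.
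\item If $(f_n)$ is split, $\supp f_n\subset J_n$, and $s_n\subset J_n$ are segments, then $f\mapsto\sum_nf(s_n)f_n$ is bounded on $X^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Conditions (a) and (b) are clear. By \eqref{E:H}, the $n$-th term in (c) is $O(2^{n-p_{n-1}})=O(2^{-n})$.

(2) Write $f_n=z_n+w_n$ as in the definition. Part (1) applies to $f\mapsto\sum_nf(s_n)z_n$. The map $f\mapsto\sum_nf(s_n)w_n$ factors through $\ell_2$, because $(\sum_nf(s_n)^2)^{1/2}\le2\sqrt3\|f\|$.
\end{proof}

An operator with a bounded left inverse is an isomorphism onto a complemented subspace. We use this in the following standard form.

\begin{lemma}\label{L:pert}
Let $U:D_S\to X^*$ and $R:X^*\to D_S$ be bounded, with $RU-\Id$ compact. Then, for large $N$, the restriction of $U$ to $D_{S\cap(N,\infty)}$ has a bounded left inverse.
\end{lemma}

\begin{proof}
Let $P_N$ be restriction to $(N,\infty)$. By compactness $\|P_N(RU-\Id)\|\to0$. So $P_NRU$ is invertible on $D_{S\cap(N,\infty)}$ for large $N$.
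\end{proof}

\section{Basic Sequences in $X_\alpha^*$ and $X_\alpha^{**}$}
In this section we classify, up to passing to subsequences, the basic sequences of $X^*$ and the weakly null sequences of $X$ and $X^{**}$.

\subsection{The Trichotomy in $X_\alpha^*$}

\begin{theorem}\label{T:dual}
Every seminormalized basic sequence $(f_n)$ in $X_\alpha^*$ has a complemented subsequence equivalent to one of the following:
\begin{enumerate}
\item the unit vector basis of $\ell_2$;
\item $(e_n^*)_{n\in M}$ for an infinite antichain $M$;
\item $(e_n^*)_{n\in M}$ for an infinite chain $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Rosenthal's theorem we may assume that $(f_n)$ is weakly Cauchy. Being basic, it is weakly null or has no weak limit.

\textbf{Case 1: $\inf_n\sg{f_n}=0$.} Proposition \ref{P:l2} gives (1).

\textbf{Case 2: $(f_n)$ is weakly null and $\inf_n\sg{f_n}>0$.}
After passing to a subsequence, there is a split block sequence $(g_n)$ with $\sum_n\|f_n-g_n\|<\infty$ and $\inf_n\sg{g_n}>0$. We may also assume that there are a partition and an antichain $M=\{m_n\}_n$ with $\supp g_n\cup\{m_n\}\subset J_n$. Choose segments $s_n\subset J_n$ with $\inf_n|g_n(s_n)|>0$, and set
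\[
U\phi=\sum_n\phi(m_n)f_n,\qquad R\phi=\sum_n\frac{\phi(s_n)}{g_n(s_n)}e^*_{m_n}.
\]
By Corollary \ref{C:op}(2), $U$ is a compact perturbation of the bounded operator $\phi\mapsto\sum_n\phi(m_n)g_n$. A segment contains at most one $m_n$, so $R$ is bounded by Corollary \ref{C:op}(1). Since $Rg_n=e^*_{m_n}$, Lemma \ref{L:pert} gives (2).

\textbf{Case 3: $(f_n)$ has no weak limit.}
Let $f$ be its weak$^*$ limit in $X^*$. Then $(f_n-f)$ converges weak$^*$ in $X^{***}$ to a non-zero $F\in X^\perp$. Write $F=\sum_jc_j\delta_{\s_j}$, with distinct branches $\s_j$ and $c_1\ne0$.

After passing to a subsequence, we find finitely supported $g_n$, positive integers $r_n\uparrow\infty$, and nodes $m_{n,j}\in\s_j$ for $j\le r_n$, such that the sets $\supp g_n\cup\{m_{n,j}:j\le r_n\}$ are successive and
\[
\sum_n\|f_n-f-g_n\|<\infty,\qquad g_n(\s_1)=c_1.
\]
The last equality is arranged by a summable correction at the nodes $m_{n,1}$, which is possible since $(f_n-f)(\s_1)\to c_1$.

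Put $v_n=\sum_{j\le r_n}c_je^*_{m_{n,j}}$. By dominated convergence $v_n\to F$ weak$^*$, so $(g_n-v_n)$ is weakly null. Pass to a subsequence for which it is split and for which there is a partition with the $n$-th of the above sets contained in $J_n$. Put $s_n=\s_1\cap J_n$, $m_n=m_{n,1}$ and $M=\{m_n\}_n$.

For fixed $j$, the map $\phi\mapsto\sum_{n:\,r_n\ge j}\phi(s_n)e^*_{m_{n,j}}$ does not increase the segment norm. Indeed, the $n$ for which $m_{n,j}$ lies in a given segment are consecutive, and the union of the corresponding $s_n$ is a segment. As $(c_j)\in\ell_1$, Corollary \ref{C:op} shows that
\[
R\phi=c_1^{-1}\sum_n\phi(s_n)e^*_{m_n},\qquad U_0\phi=\sum_n\phi(s_n)v_n+\sum_n\phi(s_n)(g_n-v_n)
\]
are bounded on $X^*$. They satisfy $U_0e^*_{m_n}=g_n$ and $Rg_n=e^*_{m_n}$. The compact perturbation
\[
U\phi=U_0\phi+\phi(\s_1)f+\sum_n\phi(m_n)(f_n-f-g_n)
\]
takes $e^*_{m_n}$ to $f_n$. Lemma \ref{L:pert} gives (3).
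\end{proof}

\subsection{The Dichotomy in $X_\alpha$ and $X_\alpha^{**}$}

\begin{theorem}\label{T:bidual}
Every normalized weakly null sequence $(x_n)$ in $X_\alpha^{**}$ has a subsequence which is complemented in $X_\alpha^{**}$ and is equivalent to the $\ell_2$ basis or to $(e_n)_{n\in M}$ for an infinite antichain $M$.
\end{theorem}

\begin{proof}
Every coordinate and every $\delta_\s$ tends to zero on $(x_n)$. By Theorem \ref{T:AM}(4) and a small perturbation of a subsequence, we may assume that $\min\supp x_n\to\infty$ and that $x_n\in c_{00}+\operatorname{span}\{1_\s:\s\in\Gamma_n\}$, where the $\Gamma_n$ are finite and pairwise disjoint.

Inside any subsequence we can choose terms $x_n$ and a partition so that:
\begin{enumerate}
\item[$(*)$] $x_n$ vanishes on $[1,p_{n-1}]$; the tail $u_n=x_n|_{(p_n,\infty)}$ is a linear combination of the vectors $1_{\s\cap(p_n,\infty)}$, $\s\in\Gamma_n$; $\#\Gamma_n\le p_n$; and the branches in $\Gamma_1\cup\dots\cup\Gamma_n$ are pairwise disjoint beyond $p_n$.
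\end{enumerate}
This only requires choosing alternately $x_n$ far enough out and $p_n$ large enough.

Under $(*)$ the $u_n$ are disjointly supported, so each node lies in the support of at most two $x_n$. For a vfg family, \eqref{E:avg} gives
\[
\sum_n|\alpha_i(u_n)|\le1,\qquad\sum_i|\alpha_i(u_n)|\le1+\#\Gamma_n\,2^{-p_n}\le2.
\]
By Schur's test $(u_n)$ has an upper $\ell_2$ estimate. Since $(x_n-u_n)$ is a bounded block sequence, so does $(x_n)$. Now consider
\[
\omega(\delta)=\sup\{|f(x_n)|:n\in\N,\ \|f\|\le1,\ \sg f\le\delta\},
\]
which plays the role of the $\alpha$-index of \cite{AM}.

\textbf{Case 1: $\lim_{\delta\to0}\omega(\delta)>0$.}
Each $x_n$ is continuous for the segment norm. So, after passing to a subsequence, there are $\theta>0$ and $f_n\in B_{X^*}$ with $\sg{f_n}\to0$ and $f_n(x_n)\ge\theta$. We may assume that both sequences have upper $\ell_2$ estimates. Both are weakly null, so we may also assume that $\sum_{l\ne n}|f_l(x_n)|<\theta/2$, the sum being over all pairs. Define $U:\ell_2\to X^{**}$ by $Ub=\sum_nb_nx_n$ and $R:X^{**}\to\ell_2$ by $Rx=(f_n(x))_n$. Then $RU$ is invertible, which gives the first alternative.

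\textbf{Case 2: $\lim_{\delta\to0}\omega(\delta)=0$.}
Choose $\psi_n\in B_{X^*}$ with $\psi_n(x_n)>1/2$. Take a weakly Cauchy subsequence $(\psi_{n_k})$ with $|\psi_{n_{k-1}}(x_{n_k})|<1/4$. The differences $\psi_{n_k}-\psi_{n_{k-1}}$ are weakly null and exceed $1/4$ at $x_{n_k}$. After perturbing, rescaling and passing to a subsequence, we obtain a split weakly null block sequence $(f_n)$ with
\[
f_n(x_n)=1,\qquad\sum_{l\ne n}|f_l(x_n)|<1/2.
\]
Pass to a further subsequence, and choose a partition and an antichain $M=\{m_n\}_n$, so that $(*)$ holds and
\[
\supp f_n\cup\{m_n\}\subset J_n,\qquad\omega(2^{1-p_n})\le2^{-p_{n-1}}.
\]

We apply Proposition \ref{P:op} to $A\phi=\sum_n\phi(x_n)e^*_{m_n}$. The invariance and condition (a) follow from $(*)$. Condition (b) holds because $\sg{A\phi}=\max_n|\phi(x_n)|$. For $n\ge2$ and $w\in H_n$, \eqref{E:H} gives $\|Aw\|\le n\,\omega(2^{1-p_{n-1}})\le n2^{-p_{n-2}}$, which is (c). Thus $A:X^*\to D_M$ is bounded.

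By Corollary \ref{C:op}(2), $U\phi=\sum_n\phi(m_n)f_n$ is also bounded, and $\|AU-\Id\|<1/2$ on $D_M$. So $A^*:D_M^*\to X^{**}$ has a bounded left inverse. It takes the coordinate functionals to the vectors $x_n$. By Corollary \ref{C:tri}, $D_M^*$ is naturally isomorphic to $\{x\in X^{**}:\supp x\subset M\}$. Every $\delta_\s$ vanishes on this space, so it lies in $X$ and equals the closed span of $(e_n)_{n\in M}$. This gives the second alternative.
\end{proof}

\section{Subspaces of $X_\alpha^*$ with Non-separable Dual}
The last section deals with the analogue of (J3). We first locate complemented copies of subtree spaces, then show that each of these maps onto $X^*$, and finally show that the sparse ones do not contain $X^*$.

If $S$ is a dyadic subtree, then $D_S^*$ is non-separable. Indeed, two distinct branches of $S$ extend to branches $\s,\tau\in\Gamma$ with $\|(1_\s-1_\tau)|_{D_S}\|\ge1$.

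\subsection{Complemented subtree spaces}

\begin{proposition}\label{P:tree}
Let $Y$ be a subspace of $X^*$ with non-separable dual. Then, for some dyadic subtree $S$, the space $Y$ contains a copy of $D_S$ complemented in $X^*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Disjointly supported elements of $Y^{**}$.}
The restrictions to $Y$ of the elements of $X$ and of countably many $1_\s$ span a separable subspace of $Y^*$. Hence they are annihilated by a non-zero element of $Y^{**}=Y^{\perp\perp}$. By transfinite induction we obtain
\[
F_\xi=\sum_{j=1}^\infty c_j^\xi\delta_{\s_j^\xi}\in Y^{\perp\perp}\qquad(\xi<\omega_1),
\]
where $c^\xi\in\ell_1$, $c^\xi_1=1$, and all the branches $\s^\xi_j$ are distinct. A finite sum is padded with new branches and zero coefficients. Identify $\xi$ with the point $(c^\xi,(\s_j^\xi)_j)$ of the separable metrizable space $\ell_1\times\Gamma^\N$. After discarding countably many points we have a non-empty set $\Xi$ without isolated points.

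As $l\to\infty$, the functionals $v_l^\xi=\sum_jc_j^\xi e^*_{\s_j^\xi[l]}$ converge weak$^*$ to $F_\xi$, which annihilates $Y^\perp$. So their images in $X^*/Y$ are weakly null. By Mazur's theorem, every tail of $(v_l^\xi)_l$ has convex combinations arbitrarily close to $Y$.

\textbf{Step 2: The tree.}
Let $\Lambda_n=\{0,1\}^{n-1}$ and $\Lambda=\bigcup_n\Lambda_n$, ordered by extension. Write $t^-$ for the predecessor of $t$. Start with $p_0=r_0=0$ and any $\xi_\emptyset\in\Xi$. Suppose that $p_{n-1}$, $r_{n-1}$ and distinct $\xi_t\in\Xi$, $t\in\Lambda_n$, have been chosen. Write $c^t,\s_j^t$ for the data of $\xi_t$, and proceed as follows.
\begin{enumerate}
\item[(i)] Choose $r_n>r_{n-1}$ with $\sum_{j>r_n}|c^t_j|<4^{-n}$ for all $t\in\Lambda_n$.
\item[(ii)] Choose $l_n\ge p_{n-1}$ such that the nodes $\s_j^t[l_n]$, for $t\in\Lambda_n$ and $j\le r_n$, are distinct. Put $m_t=\s_1^t[l_n]$.
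\item[(iii)] By Step 1, choose finitely supported probability vectors $\pi_t$ on $[l_n,\infty)$ and $y_t\in Y$ such that $\|y_t-f_t\|<2\cdot4^{-n}$, where
\[
f_t=\sum_{j\le r_n}c_j^tg_{t,j},\qquad g_{t,j}=\sum_l\pi_t(l)e^*_{\s_j^t[l]}.
\]
\item[(iv)] Choose $p_n\ge2n$ such that $J_n$ contains the supports of all these $g_{t,j}$. Put $s_t=\s_1^t\cap J_n$.
\item[(v)] Choose distinct $\xi_{t0},\xi_{t1}\in\Xi$ so close to $\xi_t$ that, for $i=0,1$, we have $\|c^{ti}-c^t\|_1<4^{-n}$, and $\s_j^{ti}$ agrees with $\s_j^t$ on $[1,p_n]$ for all $j\le r_n$.
\end{enumerate}
All the points chosen in (v) are distinct, because $m_t\in\s_1^{ti}$.

If $t\in\Lambda_n$, $t'$ extends $t$ and $j\le r_n$, then $\s_j^{t'}$ agrees with $\s_j^t$ on $[1,p_n]$. Together with (ii), this has the following consequences.
\begin{enumerate}
\item[(a)] The map $t\mapsto m_t$ is an order isomorphism onto a dyadic subtree $S_0$.
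\item[(b)] The union of the $s_t$ over a segment of $\Lambda$ is a segment. Two different $s_t$ can meet only if their indices are siblings.
\item[(c)] Both $f_{t'}(s_t)$ and $e^*_{m_{t'}}(s_t)$ equal $1$ if $t=t'$, and $0$ otherwise.
\item[(d)] For fixed $j$ and a segment $s$, the $t$ for which $g_{t,j}$ is defined and $g_{t,j}(s)\ne0$ form a segment of $\Lambda$. On it $g_{t,j}(s)=1$, except possibly at its two ends.
\end{enumerate}
For (d), note that incomparable indices give incomparable supports. If $s$ meets the supports of $g_{t,j}$ and $g_{t',j}$, then it contains that of $g_{t'',j}$ for every $t''$ strictly between $t$ and $t'$.

\textbf{Step 3: The operators.}
Put
\[
R\phi=\sum_t\phi(s_t)e^*_{m_t},\qquad U_0\phi=\sum_t\phi(s_t)f_t.
\]
By (a) and (b), $R$ does not increase the segment norm. Let $b_j=|c_j^\emptyset|+\sum_{t\ne\emptyset}|c_j^t-c_j^{t^-}|$. By (v), $\sum_jb_j<\infty$, and clearly $\|f_t\|_1\le\sum_jb_j$.

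Fix $j$ and a segment $s$. By (b) and (d), the partial sums of $\sum_t\phi(s_t)g_{t,j}(s)$ along the segment in (d) are at most $3\sg\phi$ in absolute value. Summation by parts gives
\[
\Big|\sum_tc_j^t\phi(s_t)g_{t,j}(s)\Big|\le6b_j\sg\phi.
\]
Summing over $j$ shows that $U_0$ is bounded for the segment norm. By Corollary \ref{C:op}(1), $R$ and $U_0$ are bounded on $X^*$. By (c), $RU_0=\Id$ on $D_{S_0}$.

Since $\sum_t\|y_t-f_t\|<\infty$, the operator $U\phi=U_0\phi+\sum_t\phi(m_t)(y_t-f_t)$ is a compact perturbation of $U_0$. It takes $e^*_{m_t}$ to $y_t$, so it maps $D_{S_0}$ into $Y$. Take $N$ from Lemma \ref{L:pert} and $m\in S_0$ with $m>N$, and put $S=\{n\in S_0:n\succeq m\}$. By Corollary \ref{C:tri}, $D_S$ is complemented in $D_{S_0\cap(N,\infty)}$. Hence $U|_{D_S}$ has a bounded left inverse.
\end{proof}

\subsection{$X_\alpha^*$ as a quotient}

\begin{proposition}\label{P:quot}
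For every dyadic subtree $S$ there is a bounded operator from $D_S$ onto $X^*$.
\end{proposition}

\begin{proof}
Fix two incomparable nodes of $S$. Above the first choose an infinite antichain $M\subset S$. Above the second choose recursively nodes $m_1<m_2<\cdots$ of $S$ such that $m_t\preceq m_{t'}$ if and only if $t\preceq t'$, and such that $m_t$ is at least as large as both immediate successors of $t$. Fix a partition with $p_{n+1}\ge m_{p_n}$ for $n\ge1$. We lift the two sums of Lemma \ref{L:cut} separately.

\textbf{Step 1: The sum $\sum_j\nu_jz_j$.}
Let $s_1=\{m_1\}$ and, for $t>1$ with predecessor $t^-$, let $s_t=\{n:m_{t^-}\prec n\preceq m_t\}$. Put $A\phi=\sum_t\phi(s_t)e_t^*$. Each node lies in at most two $s_t$, the union of the $s_t$ over a segment is a segment, and $\min s_t\ge t$. So $A$ is bounded by Corollary \ref{C:tri}.

Define $L$ on $c_{00}$ by $Le_t^*=e^*_{m_t}$, so that $AL=\Id$. The map $L$ increases neither the $\ell_1$ norm nor the segment norm, and $\supp Lz_j\subset[1,p_{n_j+1}]$. As $n_{j-3}+1\le n_{j-2}$, the sequence $(Lz_j)$ is admissible along each residue class modulo $3$. Hence $\|\sum_j\nu_jLz_j\|\le3C_0$.

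\textbf{Step 2: The sum $\sum_n\mu_nw_n$.}
The set $H_n$ is bounded and finite-dimensional, so it has a finite subset $F_n$ with $H_n\subset2\aco F_n$, where $\aco$ is the absolutely convex hull. If $g_n\in H_n$ for finitely many $n$, the non-zero restricted averages occurring in the $g_n$, listed in order, form an admissible sequence. By Proposition \ref{P:adm} and convexity,
\begin{equation}\label{E:aco}
\Big\|\sum_nb_ng_n\Big\|\le C_0\|b\|_2\qquad(g_n\in\aco H_n,\ b\in c_{00}).
\end{equation}

Choose recursively disjoint finite sets $M_{n,g}\subset M$, $g\in F_n$, such that their unions $M_n$ are successive, $\min M_n>\#M_n$, and $\#M_{n,g}>2^{\max M_{n-1}}$ (with $\max M_0=0$). Let $\beta_{n,g}$ be the average on $M_{n,g}$, and put
\[
B\phi=\sum_n\sum_{g\in F_n}\phi(1_{M_{n,g}})\,g.
\]
By Lemma \ref{L:dec}, every $\pm1$-valued function on $M_n$ has norm at most $2$. The upper $\ell_2$ estimate in $X$ and \eqref{E:aco} give
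\[
\|B\phi\|\le C_0\Big(\sum_n\Big(\sum_{g\in F_n}|\phi(1_{M_{n,g}})|\Big)^2\Big)^{1/2}\le2\sqrt3\,C_0\|\phi\|.
\]
Since $B\beta_{n,g}=g$, each $w_n\in H_n$ equals $B\tilde w_n$ for some $\tilde w_n\in2\aco\{\beta_{n,g}:g\in F_n\}$. Any choice of one $\beta_{n,g}$ for each $n$ is vfg, so $\|\sum_n\mu_n\tilde w_n\|\le2$.

\textbf{Conclusion.}
The operator $A$ vanishes on $D_M$, and $BL=0$. So $A+B$ maps the ball of radius $3C_0+2$ in $D_S$ onto a convex set containing $G$. The closure of this set contains $B_{X^*}$. By the usual iteration from the open mapping theorem, $(A+B)|_{D_S}$ is onto.
\end{proof}

Since $X^{**}$ is non-separable, the two propositions give the following.

\begin{theorem}\label{T:nonsep}
For a subspace $Y$ of $X_\alpha^*$ the following are equivalent:
\begin{enumerate}
\item $Y^*$ is non-separable;
\item for some dyadic subtree $S$, $Y$ contains a copy of $D_S$ complemented in $X_\alpha^*$;
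\item $X_\alpha^*$ is isomorphic to a quotient of $Y$.
\end{enumerate}
\end{theorem}

\subsection{Non-embedding into sparse subtrees}

\begin{proposition}\label{P:sparse}
For every infinite antichain $M$ there are integers $n_1<n_2<\cdots$ with the following property. If $S\subset\N$ and $\#(S\cap[1,n_k])\le k$ for all $k$, then $D_M$ does not embed into $D_S$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The choice of $n_k$.}
Call a finite set $B\subset M$ \emph{$k$-large} if there is a probability vector $(a_m)_{m\in B}$ such that $\|\sum_{m\in B}\e_ma_me_m^*\|\le k^{-3}$ for all signs $\e_m$. Then $a_m\le k^{-3}$ for all $m$, and $\#B\ge k^3$.

Every infinite subset of $M$ contains a $k$-large set. Indeed, take a vfg family $\beta_1,\dots,\beta_r$ supported in it. By Proposition \ref{P:adm}, every change of signs of $r^{-1}\sum_i\beta_i$ has norm at most $C_0/\sqrt r$.

It follows that there is $n_k$ such that, whenever the pairs and the triples of $M\cap[1,n_k]$ are coloured with four colours, some $k$-large set is homogeneous for both colourings. Otherwise a pointwise cluster point of counterexamples would colour the pairs and triples of $M$ with no $k$-large homogeneous set, contrary to the infinite Ramsey theorem. We may take $(n_k)$ increasing.

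\textbf{Step 2: A homogeneous family of initial segments.}
Suppose that $V:D_M\to D_S$ is an embedding with $\|V\|\le1$, and put $g_m=Ve_m^*$. By Theorem \ref{T:AM}(2), no subsequence of $(g_m)$ is equivalent to the $\ell_2$ basis. By Proposition \ref{P:l2}, there is $k\ge2$ with $\sg{g_m}>4/k$ for all $m\in M$. Every segment is a difference of two initial ones, so there are initial segments $u_m$ with $|g_m(u_m)|>2/k$.

Write $u_{ij}=u_i\cap u_j$. Colour a pair $i<j$ according to which of $|g_i(u_{ij})|$ and $|g_j(u_{ij})|$ exceed $1/k$. For $i<j<l$, two of the sets $u_{ij},u_{il},u_{jl}$ coincide. Give the triple colour 1 if $u_{ij}=u_{il}$. Otherwise give it colour 2 if $u_{il}=u_{jl}$, and colour 3 if $u_{ij}=u_{jl}\neq u_{il}$. No four indices $i<j<l<m$ are homogeneous in colour 3, since this would give $u_{ij}=u_{jl}=u_{lm}=u_{il}$.

Take a $k$-large homogeneous set $B\subset M\cap[1,n_k]$. Enumerate it increasingly if its triples have colour 1 and decreasingly if they have colour 2. Relabel its data as $g_j,u_j,a_j$, $1\le j\le q$. In both cases $v_i=u_i\cap u_j$ does not depend on $j>i$. The inequality $|g_j(v_i)|>1/k$ holds for all $i<j$ or for none. For every choice of signs $\e$, the functional $f_\e=\sum_j\e_ja_jg_j\in D_S$ has norm at most $k^{-3}$.

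If the inequality held for all $i<j$, suitable signs would give
\[
(1-k^{-3})/k\le\sum_ja_j|g_j(v_1)|=f_\e(v_1)\le2k^{-3},
\]
which is false. So it holds for none. Put $s_1=u_1$ and $s_j=u_j\setminus v_{j-1}$ for $j\geq2$. Then $|g_j(s_j)|>1/k$ for all $j$. These segments are pairwise disjoint, because $v_1\subset v_2\subset\cdots$.

\textbf{Step 3: Averaging over signs.}
Let $x_\e=\sum_j\e_j\operatorname{sgn}(g_j(s_j))1_{s_j}$. This step function has $q\le n_k$ steps, so its restriction to $(n_k,\infty)$ has norm at most $2$ by Lemma \ref{L:dec}. The functional $f_\e$ has at most $k$ non-zero coordinates in $[1,n_k]$. Hence $|f_\e(x_\e)|\le(k+2)k^{-3}$. Averaging over $\e$ gives
\[
\frac1k<\sum_ja_j|g_j(s_j)|\le\frac{k+2}{k^3},
\]
which is false for $k\ge2$.
\end{proof}

\begin{theorem}\label{T:nomin}
Every subspace $Y$ of $X_\alpha^*$ with non-separable dual contains a subspace $Z$, with non-separable dual and complemented in $X_\alpha^*$, into which $Y$ does not embed. In particular, the analogue of \textup{(J3)} fails for $X_\alpha^*$.
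\end{theorem}

\begin{proof}
By Proposition \ref{P:tree}, there are a dyadic subtree $S$ and an embedding $U:D_S\to Y$. Choose an infinite antichain $M\subset S$, and let $(n_k)$ be given by Proposition \ref{P:sparse}. Choose recursively a dyadic subtree $S'\subset S$ whose $k$-th element exceeds $n_k$. Then $D_M$ embeds into $Y$ but not into $U(D_{S'})$. The latter space has non-separable dual, and Proposition \ref{P:tree} applied to it provides $Z$.
\end{proof}

\end{document}
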